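\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\setcounter{tocdepth}{1}

\title[Realizing 17T7 by hand]{The inverse Galois problem via a cyclic cover of an elliptic curve: realizing 17T7 by hand}
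\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of van Bommel, Costa, Elkies, Keller, Schiavone, and Voight that the transitive group \textsf{17T7} is a Galois group over $\Q$. It uses neither modular forms nor a computer. The group is cut out by the $2$-torsion of the Jacobian of an explicit cyclic cover of degree $15$ of an elliptic curve, and the main calculation is a sum over ten points modulo $7$. The proof also gives a regular realization over $\Q(t)$. Our number field differs from theirs, and we do not reverify their polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and first results}

The Inverse Galois Problem (IGP) is to decide which finite groups are Galois groups over $\Q$. Until 2024, two transitive groups of degree at most $23$ had not been realized. One was $M_{23}$, since obtained by Huang--Jackson--Lee--Poonen--Pries--Zhang \cite{M23}. The other was the group with label \textsf{17T7},
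\[
G=\PSL_2(\F_{16})\rtimes\langle\theta\rangle,\qquad \theta(\alpha)=\alpha^4,
\]
of order $8160$, acting on the $17$ points of $\PP^1(\F_{16})$.

Van Bommel--Costa--Elkies--Keller--Schiavone--Voight \cite{vB} realized $G$ in two ways. Their first proof combines the Galois representations attached to Hilbert modular forms with machine-computed Hecke eigenvalues. Their second is a machine verification of the Galois group of a polynomial, which they found from the periods of such a form. Our purpose is to give a proof that can be checked completely by hand, and which yields a stronger existence statement.

\begin{theorem}\label{thm:main}
The group $G=\textup{\textsf{17T7}}$ occurs as the Galois group of a regular extension of $\Q(t)$, and hence of infinitely many linearly disjoint extensions of $\Q$.
\end{theorem}

We are not aware of an earlier regular realization of $G$. We first construct a single number field and then deform it. Consider the two elliptic curves of conductor $11$
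\[
E'\colon Y^2+Y=X^3-X^2,\qquad E\colon Y^2+Y=X^3-X^2-10X-20.
\]
The point $T=(0,0)\in E'(\Q)$ has order $5$, and V\'elu's formulas \cite{Velu} give an isogeny $\varphi\colon E'\to E$ over $\Q$ with kernel $\langle T\rangle$. In the coordinates $x=X-5$ and $y=2Y+1$ we have
\begin{equation}\label{eqn:E}
E\colon y^2=d(x):=4x^3+56x^2+220x+121.
\end{equation}
Put
\begin{equation}\label{eqn:g}
a:=2x^2-10x-11,\qquad g:=\frac{a+y}{a-y}\in\Q(E).
\end{equation}

\begin{theorem}\label{thm:explicit}
Let $C$ be the smooth projective curve over $\Q$ obtained from $E'$ by adjoining a cube root of $g\circ\varphi$. Then $\Q(\Jac(C)[2],\sqrt{-3})$ contains a Galois extension of $\Q$ with group $G$. This extension is unramified outside $\{2,3,11,\infty\}$, and its quadratic subfield is $\Q(\sqrt{-3})$.
\end{theorem}

\begin{remark}
The theorem on \textsf{17T7} in \cite[\S 1.1]{vB} has a second clause, which names a polynomial $x^{17}-2x^{16}+\dots-490$ with Galois group $G$. We do not reprove that clause, whose proof remains a machine computation. Our field is a different one. It is specified by the equations above, and we have not computed a polynomial defining it.
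\end{remark}

\subsection{Overview}

Bosman \cite{Bosman} found a polynomial with group $\SL_2(\F_{16})$ using classical modular forms. Jones--Roberts \cite{JR} obtained $\SL_2(\F_{16})\rtimes C_4$ from three-point covers, but their constant field $\Q(\sqrt5)$ prevents a specialization to $G$. From \cite{vB} we take the following plan: find a plane over $\F_{16}$ in the $2$-torsion of an abelian variety, on which the Galois group acts linearly over a quadratic field and semilinearly over $\Q$. That paper traces this kind of symmetry to Demb\'el\'e and Gross; see \cite[\S 1]{DGV}.

We get the scalars $\F_{16}$ from an automorphism of order $15$ of a curve, lying in a dihedral group. Dihedral covers are a well-known source of real multiplication, by work of Mestre \cite{Mestre}, Tautz--Top--Verberkmoes \cite{TTV}, and Ellenberg \cite{Ellenberg}. The closest antecedent is that of Mestre, who used $5$-isogenies of elliptic curves to realize $\PSL_2(\F_{p^2})$ regularly for $p\equiv\pm2\pmod 5$. Eigenspaces for cyclic covers of $\PP^1$ have also been applied to the IGP, recently by Nesterov \cite{Nesterov}. Twisting a Galois action by an involution, as we do below, is a device familiar from Shih \cite{Shih}.

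The point of our construction is to build the automorphism from two different pieces. Its part of order $5$ is translation by a rational point, so $\sqrt5$ never appears. Its part of order $3$ comes from a cube root with just two branch points on $E$. This makes the relevant eigenspace a plane and supplies the quadratic field $\Q(\sqrt{-3})$. Because this field is imaginary, complex conjugation and one Frobenius element suffice to generate $G$.

\subsection{Structure of the article}

In \S\ref{sec:proof} we prove Theorem~\ref{thm:explicit}, which solves the IGP for $G$. In \S\ref{sec:regular} we deduce Theorem~\ref{thm:main}. The general descent criterion of \cite{vB} is not needed for either result; in \S\ref{sec:law} we give a short proof of it as well, removing one hypothesis.

\section{Inverse Galois problem via a cyclic cover}\label{sec:proof}

In this section we construct a homomorphism $\Gal_\Q\to G$ and show that it is surjective.

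\subsection{Group theory setup}

Write $k=\F_{16}$, and let $S=\PSL_2(k)=\PGL_2(k)$, a simple subgroup of index $2$ in $G$. The elements of $S$ are induced by the linear automorphisms of $k^2$, and those of $G\smallsetminus S$ by the $\theta$-semilinear ones.

\begin{lemma}\label{lem:group}
Suppose that $H\le G$ contains an element of order $17$ and the image of a $\theta$-semilinear map $c$ with $c^2=1$. Then $H=G$.
\end{lemma}

\begin{proof}
The number of Sylow $17$-subgroups of any subgroup of $G$ divides $480$ and is $1$ modulo $17$, so it is $1$ or $120$.

By Galois descent for $k\supseteq\F_4$, the map $c$ fixes a basis of $k^2$. It therefore induces a nontrivial permutation of $\PP^1(k)$ with at least two fixed points. Such a permutation cannot normalize the group generated by a $17$-cycle, since a nontrivial affine map of $\F_{17}$ has at most one fixed point.

Thus $H$ has $120$ Sylow $17$-subgroups, so it contains all those of $G$. They generate a nontrivial normal subgroup of $S$, which must be $S$. Since the image of $c$ is not in $S$, we get $H=G$.
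\end{proof}

\subsection{The curve}\label{sec:curve}

From \eqref{eqn:E} and \eqref{eqn:g} we obtain the identity
\begin{equation}\label{eqn:norm}
(a+y)(a-y)=4x^3(x-11)
\end{equation}
on $E$. Let $O$ be the origin of $E$, and put $Q=(0,11)$ and $R=(11,-121)$. As $a(0)=-11$ and $a(11)=121$, we have $\dv(a+y)=3(Q)+(R)-4(O)$. Hence $R=-3Q$ and
\begin{equation}\label{eqn:div}
\dv g=3(Q)-3(-Q)+(R)-(-R).
\end{equation}
Note also that $g(-P)=1/g(P)$.

The curve $C$ has equation $w^3=g(\varphi(P'))$ with $P'\in E'$. Fix a primitive cube root of unity $\omega$, and define automorphisms of $C$ by
\[
\sigma(P',w)=(P'+T,\ \omega w),\qquad \iota(P',w)=(-P',\ 1/w).
\]
Then $\sigma$ has order $15$, the involution $\iota$ is defined over $\Q$, and $\iota\sigma\iota=\sigma^{-1}$. By \eqref{eqn:div}, the curve $C$ is geometrically connected, and the cover $C\to C/\langle\sigma\rangle=E$ is branched exactly at $\pm R$, with inertia group $\langle\sigma^5\rangle$. By Riemann--Hurwitz,
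\begin{equation}\label{eqn:genera}
C,\quad C/\langle\sigma^3\rangle,\quad C/\langle\sigma^5\rangle,\quad C/\langle\sigma\rangle
\qquad\text{have genus}\qquad 11,\quad 3,\quad 1,\quad 1.
\end{equation}

The whole construction has good reduction at each prime $p\notin\{2,3,11\}$. Indeed, $E$ and $E'$ have good reduction. The isogeny $\varphi$ is \'etale on their smooth models because $T$ still has order $5$ modulo $p$. Formula \eqref{eqn:div} holds on the model of $E$, where the sections $R$ and $-R$ are disjoint. So $C\to E'$ extends to a Kummer cover of degree prime to $p$, branched along a divisor \'etale over $\Z_{(p)}$, and such a cover is smooth over $\Z_{(p)}$.

\subsection{Descent}\label{sec:descent}

We use the following classical facts about the Jacobian $J$ of a smooth projective geometrically connected curve $D$ in characteristic different from $2$; see \cite{Milne}.
\begin{enumerate}
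\item[(J1)] The dimension of $J[2]$ over $\F_2$ is twice the genus of $D$. The Weil pairing on $J[2]$, with values in $\F_2$, is nondegenerate and invariant under $\Aut(D)$ and under the Galois group. If $\Delta\le\Aut(D)$ has odd order, then pullback gives $\Jac(D/\Delta)[2]\simeq J[2]^\Delta$, with pushforward as inverse.
\item[(J2)] At a place of good reduction with residue characteristic different from $2$, the module $J[2]$ is unramified, and reduction identifies it equivariantly with the $2$-torsion of the Jacobian of the reduced curve.
\item[(J3)] (Weil's trace formula.) If $f\colon D\to D$ is a nonconstant morphism with zero differential, then $f$ has exactly $1+\deg f-\tr(f_*\mid T_2J)$ geometric fixed points, where $T_2J$ is the $2$-adic Tate module.
\end{enumerate}

Let $W=\Jac(C)[2]\otimes_{\F_2}k$, with automorphisms of $C$ acting by pushforward. Since $\#k^\times=15$, the space $W$ is the direct sum of the eigenspaces $W_\alpha$ of $\sigma$, for $\alpha\in k^\times$. Fix a generator $\eta$ of $k^\times$ and put $M:=W_\eta$. For $\gamma\in\Gal_\Q$, define an operator on $W$ by
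\begin{equation}\label{eqn:rho}
\rho(\gamma):=
\begin{cases}
\gamma\otimes1,&\text{if }\gamma(\omega)=\omega,\\
\iota\gamma\otimes\theta,&\text{if }\gamma(\omega)=\omega^2.
\end{cases}
\end{equation}
This is a group action, because $\iota$ commutes with $\Gal_\Q$ and both $\iota$ and $\theta$ are involutions.

\begin{prop}\label{prop:plane}
The space $M$ has dimension $2$ over $k$ and is stable under $\rho$. If $\gamma$ fixes $\omega$, then $\det(\rho(\gamma)\mid M)=1$.
\end{prop}

\begin{proof}
By \eqref{eqn:genera} and (J1), the eight eigenspaces $W_\alpha$ with $\alpha$ of order $15$ have total dimension $22-6-2+2=16$. The involution $\iota$ carries $W_\alpha$ to $W_{1/\alpha}$, and the squaring automorphism of $k$ carries $W_\alpha$ to $W_{\alpha^2}$. Since $-1$ and $2$ generate $(\Z/15\Z)^\times$, all eight spaces have dimension $2$.

If $\gamma$ fixes $\omega$, then it commutes with $\sigma$ and so preserves $M$. Otherwise $\gamma$ fixes $T$ and inverts $\omega$, so conjugation by $\iota\gamma$ turns $\sigma$ into the map $(P',w)\mapsto(P'-T,\omega w)$, which is $\sigma^4$. It therefore turns $\sigma^4$ into $\sigma^{16}=\sigma$. For $v\in M$ we get
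\[
\sigma\rho(\gamma)v=\rho(\gamma)\sigma^4v=\rho(\gamma)(\eta^4v)=\eta^{16}\rho(\gamma)v=\eta\,\rho(\gamma)v,
\]
and again $M$ is preserved.

The Weil pairing, extended $k$-bilinearly, is $\sigma$-invariant. It therefore pairs $M$ perfectly with $W_{1/\eta}=\iota M$. So $(u,v)\mapsto\langle u,\iota v\rangle$ is a nondegenerate bilinear form on $M$, preserved by every $\gamma$ that fixes $\omega$. The determinant of such a $\gamma$ has square $1$, and hence equals $1$ in $k$.
\end{proof}

After choosing a basis of $M$, the action on the $17$ lines of $M$ gives a homomorphism
\[
\mathrm P\rho\colon\Gal_\Q\to G,
\]
under which the preimage of $S$ is $\Gal_{\Q(\sqrt{-3})}$.

\subsection{Large image}

\begin{prop}\label{prop:frob}
The image under $\mathrm P\rho$ of a Frobenius element at $7$ has order $17$.
\end{prop}

\begin{proof}
Since $7\equiv1\pmod3$, a Frobenius element fixes $\omega$. By (J2) we may work over $\F_7$ with the Frobenius morphism $\Fr$ of $C$, which commutes with $\sigma$ and $\iota$. Its determinant on $M$ is $1$. We compute its trace $s$.

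\emph{Step 1: the trace as a sum over points.} For $j\in\Z/15\Z$, let $N_j$ be the number of geometric points $\xi$ of $C$ with $\Fr(\xi)=\sigma^j(\xi)$. As $1+7$ is even, (J3) gives $\tr(\sigma^{-j}\Fr\mid W)=N_j$ in $k$. The projector from $W$ onto $M$ is $\sum_j\eta^j\sigma^{-j}$, so $s=\sum_jN_j\eta^j$.

Every point counted lies above some $P\in E(\F_7)$. A point above $\pm R$ has stabilizer $\langle\sigma^5\rangle$, so it contributes a multiple of $1+\eta^5+\eta^{10}=0$. If $P\ne\pm R$, then $\Fr$ acts on the $15$ points above $P$ as a single power $\sigma^{j(P)}$. Since $15=1$ in $k$, we find
\begin{equation}\label{eqn:trace}
s=\sum_{P\in E(\F_7)\smallsetminus\{\pm R\}}\eta^{j(P)}.
\end{equation}
Applying $\iota$ shows that $j(-P)=-j(P)$.

\emph{Step 2: the points.} Modulo $7$, the curve $E$ is $y^2=4x^3+3x+2$. Its ten points are $O$, the point $U=(3,0)$ of order $2$, and the following four points with their negatives:
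\[
Q=(0,4),\qquad R=(4,5),\qquad U+Q=(6,4),\qquad U+R=(1,3).
\]
For the two sums, note that the line $y=x-3$ passes through $U$, $Q$, $(6,3)$, and the line $y=5(x-3)$ passes through $U$, $R$, $(1,4)$. From $j(-P)=-j(P)$ we get $j(O)=j(U)=0$.

\emph{Step 3: the exponents.} Modulo $5$, the exponent is determined by $\Fr(P')-P'=j(P)T$, where $\varphi(P')=P$. This rule defines a homomorphism $E(\F_7)\to\Z/5\Z$. It is surjective, because $\Fr-1$ is surjective on the geometric points of $E'$. It kills $U$, and $U$ and $Q$ generate $E(\F_7)$, so it sends $Q$ to some $m\ne0$. It then sends $R=-3Q$ to $2m$.

Modulo $3$, the exponent is determined by $\omega^{j(P)}=w^7/w=g(P)^2$. At $Q$, where $g$ vanishes, we replace $w$ by $w(a-y)/x$. By \eqref{eqn:norm} this replaces $g$ by $4(x-11)(a-y)$, whose value at $Q$ is $968\equiv2$. We obtain the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
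P & Q & U+Q=(6,4) & U+R=(1,3)\\ \hline
g(P)\text{, adjusted at }Q & 2 & (1+4)/(1-4)=3 & (2+3)/(2-3)=2\\
\omega^{j(P)}\in\F_7^\times & 4 & 2 & 4\\
j(P)\bmod 5 & m & m & 2m
\end{array}
\]
Thus $j(Q)$ is a unit modulo $15$, and
\[
j(U+Q)=11\,j(Q),\qquad j(U+R)=7\,j(Q).
\]

\emph{Step 4: the order.} Put $z=\eta^{j(Q)}$, a primitive $15$th root of unity. The eight primitive $15$th roots of unity sum to $1$, so \eqref{eqn:trace} becomes
\[
s=1+1+(z+z^{-1})+(z^{11}+z^{-11})+(z^7+z^{-7})=1+z^2+z^{-2}.
\]
The $15$th cyclotomic polynomial is $(Z^4+Z+1)(Z^4+Z^3+1)$ modulo $2$. After replacing $z$ by $z^{-1}$ if necessary, we therefore have $z^4=z+1$. Then $1+z+z^{-1}=z+z^3=z(1+z)^2=z^9$, and squaring gives $s=z^3$.

So $s$ is a primitive fifth root of unity, and so is $s^{-2}$. The trace of $s^{-2}$ from $k$ to $\F_2$ is the sum of all four such roots, namely $1$. Hence $Z^2+Z+s^{-2}$ is irreducible over $k$, and by rescaling so is the characteristic polynomial $Z^2+sZ+1$ of $\Fr$ on $M$. Its roots are $\lambda$ and $\lambda^{16}$ for some $\lambda\in\F_{256}\smallsetminus k$, and their product is $\lambda^{17}=1$. Thus $\Fr$ acts on $M$ as a nonscalar element of order $17$.
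\end{proof}

\subsection{Application to the IGP}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:explicit}}]
Complex conjugation inverts $\omega$, so it acts on $M$ through $\rho$ as a $\theta$-semilinear involution. By Proposition~\ref{prop:frob} and Lemma~\ref{lem:group}, the map $\mathrm P\rho\colon\Gal_\Q\to G$ is surjective. By \eqref{eqn:rho}, the field it cuts out lies in $\Q(\Jac(C)[2],\sqrt{-3})$ and has quadratic subfield $\Q(\sqrt{-3})$. The claim about ramification follows from \S\ref{sec:curve} and (J2).
\end{proof}

\section{Complements}

\subsection{A regular realization}\label{sec:regular}

We now let the point $Q$ move.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Let $\mathcal O=\Q[t]_{(t)}$ and $K=\Q(t)$. Put $\delta=d(t)/121$, a unit of $\mathcal O$ with value $1$ at $t=0$. Twisting $\varphi$ by $\delta$ gives an isogeny $\varphi_t\colon E'_t\to E_t$ of elliptic curves over $\mathcal O$, where $E_t$ is $\delta y^2=d(x)$. Its kernel is generated by a point $T$ defined over $K(\sqrt\delta)$ and negated by the nontrivial automorphism of that field over $K$.

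The point $Q_t=(t,11)$ lies on $E_t$. Let $a_t\in\mathcal O[x]$ be the polynomial of degree at most $2$ with
\[
a_t(t)=-11,\qquad a_t(x)^2\equiv d(x)/\delta\pmod{(x-t)^3};
\]
it is a Taylor polynomial of $-11\sqrt{d(x)/d(t)}$. By \eqref{eqn:norm} it specializes to $a$ at $t=0$, and $a_t^2-d/\delta$ is $(x-t)^3$ times a linear polynomial specializing to $4(x-11)$. So $g_t=(a_t+y)/(a_t-y)$ has a divisor of the form \eqref{eqn:div}, with sections $Q_t$ and $R_t$ specializing to $Q$ and $R$. As in \S\ref{sec:curve}, the equation $w^3=g_t\circ\varphi_t$ defines a smooth projective curve over $\mathcal O$. Its closed fiber is $C$.

Define $\sigma$, $\iota$, and the plane $M$ for the generic fiber as before. Let $\epsilon,\epsilon'\colon\Gal_K\to\Z/2\Z$ be the characters of $K(\sqrt{-3})$ and $K(\sqrt{-3\delta})$. Conjugation by $\iota^{\epsilon(\gamma)}\gamma$ turns $\sigma$ into
\[
(P',w)\mapsto\bigl(P'+(-1)^{\epsilon'(\gamma)}T,\ \omega w\bigr),
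\]
which is $\sigma$ if $\epsilon'(\gamma)=0$ and $\sigma^4$ otherwise. As in Proposition~\ref{prop:plane}, the operators $\iota^{\epsilon(\gamma)}\gamma\otimes\theta^{\epsilon'(\gamma)}$ preserve $M$ and define a homomorphism $\Gal_K\to G$. On a decomposition group at $t=0$ we have $\epsilon=\epsilon'$, so by (J2) this homomorphism specializes to $\mathrm P\rho$. It is therefore surjective.

The image $N$ of $\Gal_{\overline\Q(t)}$ is normal in $G$. It is not contained in $S$, because the cubic $-3\delta$ is not a square in $\overline\Q(t)$. A nontrivial normal subgroup of a transitive group of prime degree is transitive, so $N$ contains an element of order $17$. Hence $N\cap S\neq1$, so $N\supseteq S$ and $N=G$. Thus the extension is regular. The last assertion follows from Hilbert's irreducibility theorem \cite[Chapters 3--4]{Serre}.
\end{proof}

\subsection{The general descent criterion}\label{sec:law}

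The following is the Galois descent law of \cite[\S 1.1]{vB}. There, the case of $\SL_n$ carries the further hypothesis that $\gcd([F:F_0],n)$ is a power of the characteristic.

\begin{theorem}
Let $F\supseteq F_0$ be a Galois extension of number fields and $\kappa$ a finite field. Let $r\colon\Gal_F\to\GL_n(\kappa)$ be a Galois representation whose image $H$ is $\GL_n(\kappa)$ or $\SL_n(\kappa)$. Let $\tau\colon\Gal(F/F_0)\to\Aut(\kappa)$ be an injective homomorphism such that, for each $\gamma\in\Gal(F/F_0)$, the conjugate $r^\gamma$ is isomorphic to $\tau_\gamma\circ r$. Then the field $L$ cut out by $r$ is Galois over $F_0$, with group $H\rtimes\Gal(F/F_0)$ for the entrywise action through $\tau$.
\end{theorem}

\begin{proof}
The conjugates of $r$ have the same kernel, so $L\supseteq F_0$ is Galois, say with group $\Gamma\supseteq H$. Since $\tau$ is injective, $\Gamma/H$ is cyclic. Let $m$ be its order and let $\gamma\in\Gamma$ lift a generator. By hypothesis, conjugation by $\gamma$ on $H$ agrees with conjugation by a semilinear map $\beta=B\psi$, where $B\in\GL_n(\kappa)$ and $\psi$ generates the image of $\tau$.

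The matrices $\gamma^m\in H$ and $\beta^m$ induce the same automorphism of $H$, so $\gamma^m=c\beta^m$ for a scalar $c$. Both matrices commute with $\beta$, so $\psi(c)=c$. The norm from $\kappa$ to $\kappa^\psi$ is surjective, so after rescaling $B$ we have $c=1$. Now $\gamma\mapsto\beta$ extends the identity of $H$ to an isomorphism $\Gamma\simeq\langle H,\beta\rangle$.

It remains to arrange that $B\in H$, for then $\langle H,\beta\rangle=H\rtimes\langle\psi\rangle$. This is automatic if $H=\GL_n(\kappa)$. If $H=\SL_n(\kappa)$, then $\det B$ has norm $\det(\beta^m)=1$, so $\det B=\psi(b)/b$ for some $b\in\kappa^\times$ by Hilbert's Theorem 90. Conjugation by $D=\diag(b,1,\dots,1)$ preserves $H$ and replaces $B$ by $DB\psi(D)^{-1}$, which has determinant $1$.
\end{proof}

\begin{thebibliography}{HJLPPZ26}

\bibitem[vB+24]{vB}
Raymond van Bommel, Edgar Costa, Noam D.~Elkies, Timo Keller, Sam Schiavone, and John Voight, \emph{The constructive inverse Galois problem via Hilbert modular forms: realizing the transitive group 17T7}, preprint, \texttt{arXiv:2411.07857}. First circulated in 2024 as \emph{17T7 is a Galois group over the rationals}.

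\bibitem[Bos07]{Bosman}
Johan Bosman, \emph{A polynomial with Galois group $\SL_2(\F_{16})$}, LMS J.\ Comput.\ Math.\ \textbf{10} (2007), 378--388.

\bibitem[DGV11]{DGV}
Lassina Demb\'el\'e, Matthew Greenberg, and John Voight, \emph{Nonsolvable number fields ramified only at 3 and 5}, Compositio Math.\ \textbf{147} (2011), 716--734.

\bibitem[Ell01]{Ellenberg}
Jordan S.~Ellenberg, \emph{Endomorphism algebras of Jacobians}, Adv.\ Math.\ \textbf{162} (2001), 243--271.

\bibitem[HJLPPZ26]{M23}
Xiaoyu Huang, Blake Jackson, Kyu-Hwan Lee, Bjorn Poonen, Rachel Pries, and Shaowu Zhang, \emph{The Mathieu group $M_{23}$ is a Galois group over $\Q$}, preprint, 2026, \texttt{arXiv:2608.08538}.

\bibitem[JR07]{JR}
John W.~Jones and David P.~Roberts, \emph{Galois number fields with small root discriminant}, J.\ Number Theory \textbf{122} (2007), 379--407.

\bibitem[Mes88]{Mestre}
Jean-Fran\c cois Mestre, \emph{Courbes hyperelliptiques \`a multiplications r\'eelles}, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.\ \textbf{307} (1988), 721--724.

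\bibitem[Mil86]{Milne}
J.~S.~Milne, \emph{Abelian varieties} and \emph{Jacobian varieties}, Arithmetic geometry, eds.\ G.~Cornell and J.~H.~Silverman, Springer, New York, 1986, 103--150 and 167--212.

\bibitem[Nes26]{Nesterov}
Stepan Nesterov, \emph{Simple Lie groups of type $A_n$ as Galois groups over $\Q$}, preprint, 2026, \texttt{arXiv:2604.27402}.

\bibitem[Ser08]{Serre}
Jean-Pierre Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, Wellesley, MA, 2008.

\bibitem[Shi74]{Shih}
Kuang-yen Shih, \emph{On the construction of Galois extensions of function fields and number fields}, Math.\ Ann.\ \textbf{207} (1974), 99--120.

\bibitem[TTV91]{TTV}
Walter Tautz, Jaap Top, and Alain Verberkmoes, \emph{Explicit hyperelliptic curves with real multiplication and permutation polynomials}, Canad.\ J.\ Math.\ \textbf{43} (1991), 1055--1064.

\bibitem[V\'el71]{Velu}
Jacques V\'elu, \emph{Isog\'enies entre courbes elliptiques}, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A \textbf{273} (1971), 238--241.

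\end{thebibliography}
\end{document}
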